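# Unit distances in three dimensions by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaplan, Matoušek, Safernová and Sharir, and independently Zahl, proved that $n$ points in $\mathbb R^3$ determine $O(n^{3/2})$ unit distances. Both proofs use two levels of polynomial partitioning. We give a short, self-contained proof of the explicit bound $5n^{3/2}$ that uses only undergraduate linear algebra and calculus. The partitions are replaced by one orthogonal projection matrix.

## 1. Introduction

For a finite point set $P$ and a finite family $\Sigma$ of surfaces, let $I(P,\Sigma)$ be the number of pairs $(p,\sigma)\in P\times\Sigma$ with $p\in\sigma$.

**Theorem 1.** *Let $P$ be a set of $m$ points and $\Sigma$ a set of $n$ unit spheres in $\mathbb R^3$. Then*
$$I(P,\Sigma)\le 10(mn)^{3/4}+4m+3n .$$
*If $m=n$, then $I(P,\Sigma)\le 10n^{3/2}$. In particular, $n$ points in $\mathbb R^3$ determine at most $5n^{3/2}$ unit distances.*

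### Previous results

Clarkson, Edelsbrunner, Guibas, Sharir and Welzl [5] bounded the number of unit distances by $O(n^{3/2}\beta(n))$, where $\beta$ grows extremely slowly. Kaplan, Matoušek, Safernová and Sharir [10] and Zahl [16] independently removed the factor $\beta(n)$, using the polynomial partitions of Guth and Katz [9]. Zahl also proved the bound $O((mn)^{3/4}+m+n)$ and treated more general surfaces.

The bound $O(n^{3/2})$ also follows from general theorems of Walsh [15] and of Tidor and Yu [14], which rest on polynomial partitioning over arbitrary varieties. Partitions of constant degree give the weaker bound $O(n^{3/2+\varepsilon})$ [8]. The best upper bound we know of is Zahl's $O(n^{295/197+\varepsilon})$ [17]. Its proof combines polynomial partitions with results on cutting circles and with several other incidence theorems.

The simplest earlier proof of $O(n^{3/2})$ known to us is that of [10]. It partitions space by a polynomial $f$, using the polynomial ham sandwich theorem and Warren's bound on connected components. Most of the work then concerns the points on the surface $f=0$. One factors $f$, constructs a second partitioning polynomial coprime to each factor, and applies the theorems of Harnack and Bézout. Finally one analyses the isolated points and local branches of the curve on which both polynomials vanish.

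### What is new

Our contribution is the proof, together with its explicit constants. We do not improve the exponent.

The proof uses none of the tools just listed. There is no decomposition of space, no algebraic topology, no algebraic geometry and no induction. We need only the Cauchy–Binet formula, rank–nullity, the spectral theorem, and elementary calculus and compactness. Section 2 is the entire proof and relies on no cited result.

### The idea

Suppose $N$ points were divided into cells of $s$ points each. Averaging over cells is an orthogonal projection $\Pi$ of $\mathbb R^N$ whose diagonal entries all equal $1/s$. The number $w_{ij}=s^2\Pi_{ij}^2$ is $1$ if points $i$ and $j$ share a cell, and $0$ otherwise.

The usual count of triples within cells can be written using only these weights, so actual cells are unnecessary. We project instead onto a rescaled space of low-degree polynomials. The property "a sphere crosses few cells" is replaced by an upper bound on the rank of a matrix. Such a bound survives limits, so it suffices to construct $\Pi$ for generic points. This is why points on a low-degree surface need no separate analysis.

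### Sources of the ingredients

Lemma 2 is the radial isotropic position theorem of Barthe [3] and Forster [7]. We include its standard variational proof. Rescaling followed by a trace inequality has been used for Sylvester–Gallai problems [2, 6], and by de Borbon and Panov [4] for hyperplane arrangements.

Our projection is a discrete Christoffel–Darboux kernel, and the rank bound (1) is the phenomenon behind the classical Christoffel–Darboux formula. Perturbation to general position has been combined with polynomial partitions in problems that tolerate small errors [1, 13]. The final count is a weighted form of the Kővári–Sós–Turán argument [11]. Lewko [12] recently gave a partition-free proof of the planar point–line incidence bound by a different method, based on interpolation and multiplicities.

## 2. The proof

A *projection* is a real $N\times N$ matrix $\Pi$ with $\Pi=\Pi^{\mathsf T}=\Pi^2$, that is, the orthogonal projection onto a subspace of $\mathbb R^N$. The identity matrix is written $\mathrm{Id}$.

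### 2.1. Making the diagonal constant

**Lemma 2.** *Let $1\le M<N$, and let $A$ be a real $N\times M$ matrix whose $M\times M$ minors are all nonzero. The rows of $A$ can be multiplied by positive numbers so that the projection onto the column space has all diagonal entries equal to $M/N$.*

*Proof.* For $t\in\mathbb R^N$, the Cauchy–Binet formula gives
$$F(t):=\det\big(A^{\mathsf T}\operatorname{diag}(e^{t_1},\dots,e^{t_N})A\big)=\sum_{|B|=M}(\det A_B)^2\,e^{t(B)} .$$
Here $A_B$ consists of the rows indexed by $B$, and $t(B)=\sum_{i\in B}t_i$.

Let $H$ be the hyperplane $\sum_i t_i=0$. For nonzero $t\in H$, the numbers $t(B)$ have average zero and are not all equal, so $\max_B t(B)>0$. By homogeneity and compactness, $\max_B t(B)\ge c|t|$ on $H$ for some $c>0$. Since every $\det A_B$ is nonzero, $F(t)\to\infty$ as $|t|\to\infty$ in $H$. Hence $F$ attains a minimum on $H$, say at $t^*$.

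Multiply row $i$ by $e^{t_i^*/2}$, which moves the minimum to $t=0$. Then orthonormalize the columns. This preserves the column space and multiplies $F$ by a positive constant. The projection onto the column space is now $\Pi=AA^{\mathsf T}$. If $a_i\in\mathbb R^M$ is row $i$ of $A$, then
$$\frac{\partial F}{\partial t_i}(0)=\frac{d}{d\tau}\Big|_{\tau=0}\det\big(\mathrm{Id}+(e^\tau-1)a_ia_i^{\mathsf T}\big)=|a_i|^2=\Pi_{ii}.$$
At a minimum on $H$, these partial derivatives are all equal. Their sum is $\operatorname{tr}\Pi=M$. ∎

### 2.2. A projection adapted to the points

Fix points $p_1,\dots,p_N\in\mathbb R^3$ and an integer $d\ge1$. Let $M=\binom{d+2}{3}$ be the number of monomials in three variables of degree less than $d$. Put $s=N/M$, and assume that $s\ge3$.

**Lemma 3.** *There is a projection $\Pi$, with all diagonal entries equal to $1/s$, that has the following property. For every polynomial $g$ of degree at most $2$, the matrix $G=\operatorname{diag}(g(p_1),\dots,g(p_N))$ satisfies*
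$$\operatorname{rank}\big((\mathrm{Id}-\Pi)\,G\,\Pi\big)\le d^2. \tag{1}$$

*Proof.* Let $A$ be the $N\times M$ matrix whose row $i$ lists the values at $p_i$ of the monomials of degree less than $d$. Call $(p_1,\dots,p_N)$ *generic* if all $M\times M$ minors of $A$ are nonzero.

Suppose first that the points are generic, and let $c_1,\dots,c_N$ be the row multipliers from Lemma 2. For a polynomial $f$, write $v_f=(c_1f(p_1),\dots,c_Nf(p_N))$. Let $\Pi$ be the projection onto $\{v_f:\deg f<d\}$. Its diagonal entries equal $1/s$.

Since $Gv_f=v_{gf}$, we have $(\mathrm{Id}-\Pi)Gv_f=0$ whenever $\deg f<d-2$. So the image of $(\mathrm{Id}-\Pi)G\Pi$ is spanned by the vectors $(\mathrm{Id}-\Pi)Gv_f$ with $f$ a monomial of degree $d-1$ or $d-2$. There are $\binom{d+1}2+\binom d2=d^2$ such monomials, which proves (1).

Now let the points be arbitrary. Each $M\times M$ minor of $A$ is a nonzero polynomial in the $3N$ coordinates, because the $M!$ terms of its expansion are distinct monomials. The product of these minors cannot vanish on a nonempty open set, so $(p_1,\dots,p_N)$ is the limit of a sequence of generic tuples.

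The corresponding projections have entries in $[-1,1]$. Hence a subsequence converges to a projection $\Pi$ with diagonal entries $1/s$. For each $g$, inequality (1) says that all minors of order $d^2+1$ vanish. These minors are continuous in the points and the projection, so (1) holds in the limit. ∎

Fix this $\Pi$ and define the *weights* $w_{ij}=s^2\,\Pi_{ij}^2$. Since $\Pi=\Pi\Pi^{\mathsf T}$, the entry $\Pi_{ij}$ is the inner product of rows $i$ and $j$ of $\Pi$. In particular, each row has squared length $1/s$. Together with the Cauchy–Schwarz inequality, this gives
$$w_{ii}=1,\qquad 0\le w_{ij}\le 1,\qquad \sum_{j\ne i}w_{ij}=s-1. \tag{2}$$

### 2.3. The weight on a sphere

**Lemma 4.** *For every sphere $\sigma$, the set $S=\{i:p_i\in\sigma\}$ satisfies*
$$\sum_{i,j\in S}w_{ij}\ \ge\ 3|S|-\tfrac94d^2 .$$

*Proof.* Let $g$ be a quadratic polynomial with zero set $\sigma$, and let $G$ be as in Lemma 3. Thus $G_{ii}=0$ exactly when $i\in S$. Let $V$ be the image of $\Pi$, and put
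$$V_0=\{v\in V: v_i=0\text{ for all }i\in S\},\qquad V_1=\{v\in V: v_i=0\text{ for all }i\notin S\}.$$
By (1), the subspace $U=\{v\in V:Gv\in V\}$ has dimension at least $\dim V-d^2$. The restriction of $G$ to $U$ has its image in $V_0$ and its kernel in $V_1$. By rank–nullity,
$$\dim V_0+\dim V_1\ge\dim V-d^2 .$$

Let $E$ be the diagonal matrix with $E_{ii}=1$ for $i\in S$ and $E_{ii}=0$ otherwise. The symmetric matrix $T=s\,\Pi E\Pi$ vanishes on $V^\perp$ and on $V_0$, and acts as multiplication by $s$ on $V_1$. These three subspaces are mutually orthogonal, and their dimensions sum to at least $N-d^2$. So all but at most $d^2$ eigenvalues of $T$, counted with multiplicity, equal $0$ or $s$.

We have $3\lambda-\lambda^2\le\frac94$ for every real $\lambda$. Since $s\ge 3$, we also have $3\lambda-\lambda^2\le0$ for $\lambda\in\{0,s\}$. Summing over the eigenvalues gives
$$3\operatorname{tr}T-\operatorname{tr}(T^2)\le\tfrac94d^2 .$$
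Finally, $\operatorname{tr}T=s\operatorname{tr}(E\Pi)=|S|$ and $\operatorname{tr}(T^2)=s^2\operatorname{tr}(E\Pi E\Pi)=\sum_{i,j\in S}w_{ij}$. ∎

### 2.4. Counting triples

We use two elementary facts.

**(a)** *Three distinct points lie on at most two unit spheres.* Collinear points lie on none. Otherwise the centre lies on the line of points equidistant from all three. That line has at most two points at distance $1$ from a given point.

**(b)** *If $x_1,\dots,x_r\in[0,1]$, then $\sum_j x_j\le1+\sum_{j<k}x_jx_k$.* Both sides are affine in each variable, so it suffices to check $x_j\in\{0,1\}$. If exactly $\ell$ variables equal $1$, the claim is $\ell\le1+\binom\ell2$, that is, $(\ell-1)(\ell-2)\ge0$.

*Proof of Theorem 1.* Assume $m,n\ge1$ and write $P=\{p_1,\dots,p_m\}$. Let $d\ge1$ be an integer to be chosen below, and let $M=\binom{d+2}3$. If necessary, append points lying on no sphere of $\Sigma$, so that there are $N=\max(m,3M)$ points in all. Then $s=\max(m/M,3)\ge 3$, and we may use the weights constructed above.

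Let $\sigma\in\Sigma$ and $S=\{i:p_i\in\sigma\}\subseteq\{1,\dots,m\}$. For each $i\in S$, (2) and (b) give
$$\sum_{j\in S}w_{ij}\le 2+\sum_{\{j,k\}\subseteq S\setminus\{i\}}w_{ij}w_{ik},$$
where $\{j,k\}$ ranges over two-element sets. Summing over $i\in S$ and comparing with Lemma 4, we get
$$|S|\le\tfrac94d^2+\sum_{i\in S}\ \sum_{\{j,k\}\subseteq S\setminus\{i\}}w_{ij}w_{ik}.$$
Now sum over $\sigma\in\Sigma$. By (a), each choice of $i$ and $\{j,k\}$ occurs for at most two spheres. Hence, by (2),
$$I(P,\Sigma)\le\tfrac94d^2n+\sum_{i=1}^m\Big(\sum_{j\ne i}w_{ij}\Big)^2=\tfrac94d^2n+m(s-1)^2. \tag{3}$$

It remains to choose $d$. Put $\rho=(m^3/n)^{1/8}$, so that $n\rho^2=m^3/\rho^6=(mn)^{3/4}$, and take $d=\max(\lfloor2\rho\rfloor,1)$. Then
$$M=\frac{d(d+1)(d+2)}6\ge\frac{(d+1)^3}8\ge\rho^3,$$
so $s-1\le\max(m/\rho^3,2)$. Thus (3) gives
$$I(P,\Sigma)\le\max\big(9(mn)^{3/4},\tfrac94n\big)+\max\big((mn)^{3/4},4m\big).$$
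This proves the first assertion.

If $m=n\ge16$, the right-hand side equals $10n^{3/2}$. If $m=n<16$, then $I(P,\Sigma)\le n^2\le 4n^{3/2}$. Finally, let $\Sigma$ consist of the unit spheres centred at the points of $P$. Each unit distance then gives two incidences, so there are at most $5n^{3/2}$ unit distances. ∎

## 3. Other hypersurfaces

This section is not needed for Theorem 1. It shows that the simplification also covers the more general surfaces of [16]. Over $\mathbb R$, the following bound is due to Zahl [16] for smooth surfaces in three dimensions, under an extra hypothesis on triple intersections, and to Walsh [15] in general.

**Theorem 5.** *Fix integers $D,a\ge2$ and $b,\delta\ge1$. Let $P$ be a set of $m$ points in $\mathbb R^D$ or $\mathbb C^D$, and let $\Sigma$ be a family of $n$ zero sets of nonzero polynomials of degree at most $\delta$. Suppose that any $a$ distinct points of $P$ lie together on at most $b$ members of $\Sigma$. Then*
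$$I(P,\Sigma)=O_{D,a,b,\delta}\Big(m^{\frac{a(D-1)}{aD-1}}\,n^{\frac{D(a-1)}{aD-1}}+m+n\Big).$$

*Proof.* Follow Section 2 with $M=\binom{d+D-1}{D}\ge d^D/D!$ and $N=\max(m,aM)$, so that $s\ge a$. Over $\mathbb C$, use conjugate transposes, replace $(\det A_B)^2$ by $|\det A_B|^2$, and put $w_{ij}=s^2|\Pi_{ij}|^2$. Three estimates change.

- In Lemma 3, take $\deg g\le\delta$. Only monomials of degrees $d-\delta,\dots,d-1$ contribute, so the rank is at most $\delta d^{D-1}$.
- In Lemma 4, use $a\lambda-\lambda^2$ in place of $3\lambda-\lambda^2$. This gives $\sum_{i,j\in S}w_{ij}\ge a|S|-\frac{a^2}4\delta d^{D-1}$.
- Replace (b) by $\sum_jx_j\le a-2+\sum_{|J|=a-1}\prod_{j\in J}x_j$. As before, this reduces to the case of $\ell$ ones, where it is the valid inequality $\ell\le a-2+\binom{\ell}{a-1}$.

Each choice of $i$ and an $(a-1)$-element set $J\not\ni i$ occurs for at most $b$ members of $\Sigma$. Hence (3) becomes
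$$I(P,\Sigma)\le\tfrac{a^2}4\,\delta\,d^{D-1}n+b\,m(s-1)^{a-1}=O\big(d^{D-1}n+m^ad^{-D(a-1)}+m\big).$$
Take $d=\lceil(m^a/n)^{1/(aD-1)}\rceil$. ∎

The case $D=a=2$, $b=\delta=1$ is the Szemerédi–Trotter theorem, including its complex version due to Tóth and Zahl.
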